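\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[First eigenvalue of desingularizations]{Yau's eigenvalue conjecture for minimal hypersurfaces desingularizing unions with great spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_0\subset\Sp^{n+1}$ be a closed embedded minimal hypersurface with first eigenvalue $n$, and let $V$ be the union of $\Sigma_0$ and finitely many great spheres in any position. We prove that every closed embedded minimal hypersurface sufficiently close to $V$ as a varifold has first eigenvalue $n$, with multiplicity $n+2$. No symmetry is assumed. The one case left out is that of great spheres through a common $\Sp^{n-1}$, where we show that the first eigenvalue tends to $n$.
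\end{abstract}

\maketitle

The coordinate functions on a minimal hypersurface of $\Sp^{n+1}$, $n\geq2$, are eigenfunctions of the Laplacian with eigenvalue $n$. In 1982 Yau \cite[Problem 100]{Y} conjectured that $n$ is the first nonzero eigenvalue $\lambda_1$ whenever the hypersurface is closed and embedded. The results on this conjecture are of two kinds: lower bounds smaller than $n$, and the exact value for hypersurfaces of special structure.

Choi-Wang \cite{CW} applied Reilly's formula \cite{R} to the two sides of the hypersurface and obtained $\lambda_1\geq n/2$. Duncan-Sire-Spruck \cite{DSS} added a positive term which depends on the maximum of the second fundamental form.

The exact value was found by Tang-Yan \cite{TY} for isoparametric hypersurfaces, and by Choe-Soret \cite{CS} for a class of surfaces in $\Sp^3$ with many mirror symmetries, which includes those of Lawson \cite{L}. The surfaces of Karpukhin-Kusner-McGrath-Stern \cite{KKMS} have $\lambda_1=2$ by construction, and they too have mirror symmetries.

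A basic way of making new minimal hypersurfaces is to desingularize a union of old ones; see Kapouleas \cite{K}. The curvature then blows up along the intersections, and there need not be any symmetry. So it is natural to ask whether desingularization preserves the equality $\lambda_1=n$.

In this paper we show that it does when all members of the union but one are great spheres, apart from one borderline configuration. First we treat the singular union and prove that adding a great sphere never increases the number of eigenvalues below $n$ (Theorem 1). The main point is an inequality for the flux of an arbitrary minimal hypersurface through a great sphere (Lemma 2). Then we pass to the smooth hypersurfaces near the union (Theorem 2). Nothing is assumed about their topology or about their shape near the intersections. The curved member $\Sigma_0$ can be any of the examples of \cite{TY,CS,KKMS}.

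If every member is a great sphere, the equality $\lambda_1=n$ for the singular union is a case of the Alexandrov-Fenchel inequality, in the spectral form that goes back to Hilbert; Shenfeld-van Handel \cite{SvH} develop this point of view for geodesic networks in $\Sp^2$. That inequality does not apply when $\Sigma_0$ is curved, and we do not use it.

Our result falls short of the full conjecture, which we do not settle. Nor do we construct desingularizations: Theorem 2 is a statement about all those that exist.

\section{Great sphere}

By a {\it union} we mean a finite collection $V$ of distinct closed connected embedded minimal hypersurfaces of $\Sp^{n+1}$, called its {\it members}. We also write $V$ for the set they cover, and an integral over $V$ is the sum of the integrals over the members. A union is a {\it pencil} if its members are great $n$-spheres containing a common great $\Sp^{n-1}$.

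A Sobolev function is identified with its quasicontinuous representative, which is defined $\cH^{n-1}$-almost everywhere. Let $H(V)$ be the space of families of $H^1$ functions, one on each member, any two of which agree $\cH^{n-1}$-almost everywhere on the intersection of their domains. The Dirichlet integral on $H(V)$ has eigenvalues
$$0=\lambda_0(V)\leq\lambda_1(V)\leq\cdots$$
with respect to $L^2(V)$. Put
$$Q_V(u,v)=\int_V\langle\nabla u,\nabla v\rangle-nuv,\qquad Q_V(u)=Q_V(u,u).$$
The index $\ind V$ of $Q_V$ is the number of eigenvalues below $n$. The constants are negative for $Q_V$, and the linear functions of $\R^{n+2}$ lie in its kernel. Hence $\lambda_1(V)=n$ if and only if $\ind V=1$.

We will use the following fact from linear algebra.

\begin{lem}
Let $Q$ be a symmetric bilinear form of finite index $i$, and let $w\notin\ker Q$ satisfy $Q(w)\leq0$. Then $Q$ has index at most $i-1$ on $w^\perp=\{u:Q(u,w)=0\}$. If $i=1$, $u\in w^\perp$ and $Q(u)=0$, then $u\in\ker Q+\R w$; if moreover $Q(w)<0$, then $u\in\ker Q$.
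\end{lem}

\begin{proof}
Let $F\subset w^\perp$ be a negative definite subspace. If $Q(w)<0$, then $F+\R w$ is a larger one. If $Q(w)=0$, choose $z$ orthogonal to $F$ with $Q(z,w)=1$. Then $Q(z-tw)<0$ for large $t$, and again $F$ can be enlarged. So $\dim F\leq i-1$.

Suppose $i=1$. Then $Q\geq0$ on $w^\perp$, so $Q(u)=0$ implies that $Q(u,\cdot)$ vanishes on $w^\perp$. Hence $u-cw\in\ker Q$ for some $c$, and $cQ(w)=Q(u,w)=0$.
\end{proof}

Let $S=\{\ell=0\}$ be a great sphere, $\ell$ being a linear function of norm one, and let $V$ be a union of which $S$ is not a member. The great sphere has two properties that we need: $|\ell|$ is a {\it null vector} of $Q_V$, and the flux of $V$ through $S$ is represented by a {\it nonpositive vector} of $Q_S$.

On a member $\Sigma$ of $V$ the function $\ell$ is a nonzero real analytic solution of $\Delta\ell+n\ell=0$. Therefore
$$(\Delta+n)|\ell|=2m_\Sigma,\qquad m_\Sigma=|\nabla\ell|\,\cH^{n-1}\llcorner(\Sigma\cap S).$$
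The points where $\nabla\ell\neq0$ are dense in $\Sigma\cap S$, so the support of $m_\Sigma$ is $\Sigma\cap S$. As $|\ell|$ is Lipschitz, $m_\Sigma(B_r)\leq Cr^{n-1}$ for every ball. By \cite{MZ} this makes $u\mapsto\int u\,dm_\Sigma$ continuous both on $H^1(\Sigma)$ and on $H^1(S)$. Define the {\it flux measure} $m=\sum_\Sigma m_\Sigma$. Then
\begin{equation}\label{null}
Q_V(u,|\ell|)=-2\int u\,dm,\qquad u\in H(V).
\end{equation}
Taking for $u$ the function $|\ell|$, the constant $1$ and the coordinate functions, we get
\begin{equation}\label{facts}
Q_V(|\ell|)=0,\qquad m(S)=\frac n2\int_V|\ell|>0,\qquad\int_Sy\,dm(y)=0.
\end{equation}

The kernel of $\Delta_S+n$ consists of the linear functions. So the last identity in (\ref{facts}) allows us to solve $(\Delta_S+n)w=m$ with $w\in H^1(S)$. That is,
\begin{equation}\label{w}
Q_S(u,w)=-\int u\,dm,\qquad u\in H^1(S).
\end{equation}
The function $w$ need not be positive, even after a linear function is added. Nevertheless we have the following.

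\begin{lem}
$Q_S(w)\leq0$, and equality is possible only if $V\cup S$ is a pencil.
\end{lem}

\begin{proof}
We will extend a smoothing of $w$ to $\R^{n+2}$ so that it becomes subharmonic on every minimal hypercone. The tool is the Riesz kernel which underlies the monotonicity formula \cite{MS}.

For $\tau>0$ put $f=e^{\tau\Delta_S}m$ and $w_\tau=e^{\tau\Delta_S}w$. Then $f$ is smooth and positive, $\int_Syf(y)\,dy=0$, and $(\Delta_S+n)w_\tau=f-$as measures, $f\,dy\to m$ when $\tau\to0$, while $w_\tau-e^{\tau\Delta_S}w=0$ gives $w_\tau\to w$ in $H^1(S)$. Define
$$\Phi(X)=\int_0^\infty\left[\int_S\Big(1-\frac{s^{n-1}}{|X-sy|^{n-1}}\Big)f(y)\,dy\right]ds,\qquad X\in\R^{n+2}\setminus\{0\}.$$
In the expansion of the bracket in powers of $X/s$ the constant term vanishes, and so does the linear term because $\int yf=0$. Hence the bracket and its derivatives in $X$ are $O(s^{-2})$ as $s\to\infty$, locally uniformly in $X$. A change of the variable $s$ shows that $\Phi$ is homogeneous of degree one.

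Up to a renormalization at infinity, $\Phi$ is the potential with kernel $-|X-Y|^{1-n}$ of the density $f(Y/|Y|)/|Y|$ on the hyperplane $\{\ell=0\}=\R^{n+1}$. So $\Phi$ is $C^1$, and it is smooth off this hyperplane. On the hyperplane the kernel is the Newtonian one. Therefore
$$(\Delta_S+n)\Phi=c_nf,\qquad c_n=(n-1){\rm Vol}(\Sp^n),$$
and $\Phi-c_nw_\tau$ is linear on $S$.

Now let $x\in V\setminus S$, and let $\nu$ be the unit normal at $x$ to a member through $x$. Since the member is minimal and $\Phi$ is homogeneous of degree one, $(\Delta+n)\Phi(x)$ is the trace of $D^2\Phi(x)$ on the hyperplane $\nu^\perp\subset\R^{n+2}$. A direct computation gives
$$\tr_{\nu^\perp}D^2\big(-|Z|^{1-n}\big)=(n^2-1)\frac{\langle\nu,Z\rangle^2}{|Z|^{n+3}}.$$
As $\langle\nu,x\rangle=0$, it follows that
\begin{equation}\label{sub}
(\Delta+n)\Phi(x)=\int_S\langle\nu,y\rangle^2\kappa(x,y)f(y)\,dy,\qquad
\kappa(x,y)=(n^2-1)\int_0^\infty\frac{s^{n+1}\,ds}{|x-sy|^{n+3}}.
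\end{equation}
The function $\kappa$ is positive and continuous for $x\notin S$, $y\in S$.

Multiply (\ref{sub}) by $(|\ell|-\varepsilon)_+$, integrate by parts on $V$ and let $\varepsilon\to0$. By (\ref{null}), (\ref{facts}) and monotone convergence,
$$2c_n\int w_\tau\,dm=2\int\Phi\,dm=-Q_V(\Phi,|\ell|)=\int_V|\ell(x)|\int_S\langle\nu,y\rangle^2\kappa(x,y)f(y)\,dy\,dx.$$
Letting $\tau\to0$ and using (\ref{w}) and Fatou's lemma, we obtain
\begin{equation}\label{key}
-2c_nQ_S(w)\geq\int_V|\ell(x)|\int_S\langle\nu(x),y\rangle^2\kappa(x,y)\,dm(y)\,dx\geq0.
\end{equation}

Suppose $Q_S(w)=0$. Then every normal of every member is perpendicular to every $y\in V\cap S$. Fix such a $y$ and a member $\Sigma$. The spherical gradient of $\langle\cdot,y\rangle$ is tangent to $\Sigma$, so $\Sigma$ is made up of meridians from $-y$ to $y$. Being smooth at $y$, it is a great sphere. Hence all members are great spheres, and each of them contains $V\cap S$, which contains a great $\Sp^{n-1}$. So $V\cup S$ is a pencil.
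\end{proof}

\section{Singular unions}

The forms $Q_V$ and $Q_S$ each have a negative direction, so their sum could have two. The two properties of the great sphere show that one linear condition removes a negative direction from both forms at once.

\begin{thm}
Let $V=\Sigma_0\cup S_1\cup\cdots\cup S_k$, $k\geq1$, be a union in which $S_1,\ldots,S_k$ are great spheres. Then

{\rm (i)} $\ind V\leq\ind\Sigma_0${\rm ;}

{\rm (ii)} if $\lambda_1(\Sigma_0)=n$, then $\lambda_1(V)=n${\rm ;}

{\rm (iii)} if $\lambda_1(\Sigma_0)=n$ and $V$ is not a pencil, then $\ker Q_V$ consists of the linear functions, and so $\lambda_{n+3}(V)>n$.
\end{thm}

\begin{proof}
We add the great spheres one at a time. Let $W$ be a union, and let $S=\{\ell=0\}$ be a great sphere which is not a member of $W$. Let $m$ be the flux measure of $W$ through $S$, and let $w$ be as in (\ref{w}). For $u\in H(W\cup S)$ the integral $\int u\,dm$ has the same value whether $u$ is taken on $W$ or on $S$. Put
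$$N=\Big\{u\in H(W\cup S):\int u\,dm=0\Big\}.$$
For $u\in N$, (\ref{null}) and (\ref{w}) say that
$$Q_W(u,|\ell|)=0,\qquad Q_S(u,w)=0.$$
Since $m\neq0$, neither $|\ell|$ nor $w$ lies in the kernel of the corresponding form. As $\ind S=1$, Lemmas 1 and 2 give $Q_S(u)\geq0$ on $N$. So a subspace of $N$ on which $Q_{W\cup S}=Q_W+Q_S$ is negative definite restricts injectively to a negative definite subspace of $|\ell|^\perp\subset H(W)$. By (\ref{facts}) and Lemma 1 its dimension is at most $\ind W-1$. Since $N$ has codimension one,
$$\ind(W\cup S)\leq\ind W.$$
This proves (i) and (ii).

For (iii), suppose that $\ind W=1$ and let $u\in\ker Q_{W\cup S}$. Testing against $|\ell|$, which vanishes on $S$, we see that $u\in N$. Then $Q_W(u)$ and $Q_S(u)$ are nonnegative and have sum zero, so both vanish. By Lemma 1,
\begin{equation}\label{ker}
u|_W\in\ker Q_W+\R|\ell|.
\end{equation}
Assume in addition that $W\cup S$ is not a pencil. Then $Q_S(w)<0$, and Lemma 1 shows that $u$ is linear on $S$. Subtracting a linear function, we may suppose that $u=0$ on $S$. Write $u|_W=v+c|\ell|$ with $v\in\ker Q_W$. Then
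$$0=Q_{W\cup S}(u,1)=cQ_W(|\ell|,1)=-2c\,m(S),$$
so $c=0$. Thus $u|_W$ belongs to $\ker Q_W$ and vanishes on $W\cap S$. We claim that $u$ is a multiple of $\ell$ in each of the following three cases.

First, let $W$ have a single member $\Sigma$. Then $u$ is a smooth eigenfunction on $\Sigma$ with eigenvalue $n$, and it vanishes on the boundary of a nodal domain $D$ of $\ell$. The first Dirichlet eigenvalue of $D$ is simple, and its eigenfunction is $\ell$. So $u=a\ell$ on $D$, and by analyticity on $\Sigma$.

Second, let $\ker Q_W$ consist of the linear functions, or more generally let $u|_W$ be the restriction of a linear function $\ell'$. By the argument just given, each member $\Sigma$ of $W$ is contained in $\{\ell'=a_\Sigma\ell\}$ for some number $a_\Sigma$. If $\ell'$ were not a multiple of $\ell$, then $W\cup S$ would be a pencil through $\{\ell=\ell'=0\}$.

Third, let $W$ consist of two great spheres $S'=\{\ell_1=0\}$ and $S''=\{\ell_2=0\}$. Since $W\cup S$ is not a pencil, $\ell_1,\ell_2,\ell$ are linearly independent. Applying (\ref{ker}) to the pair $S',S''$, we see that $u|_{S'}$ is the sum of a linear function and $c'|\ell_2|$. This sum vanishes on $S'\cap S$, where $\ell_2\not\equiv0$. Its even part is $c'|\ell_2|$, so $c'=0$. Hence $u$ is linear on $S'$, and likewise on $S''$. The two linear functions agree on $S'\cap S''$, so $u|_W$ is the restriction of a single one, and we are in the second case.

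If $\Sigma_0$ is not a great sphere, the first case gives (iii) for $\Sigma_0\cup S_1$. If it is, then three members of $V$ have independent normals, and the third case gives (iii) for their union. In either event the second case allows us to add the remaining members one by one. Finally, the linear functions on $V$ form a space of dimension $n+2$, whence $\lambda_{n+3}(V)>n$.
\end{proof}

Pencils have to be excluded from (iii). For two great spheres $\{\ell_1=0\}$ and $\{\ell_2=0\}$, the function equal to $|\ell_2|$ on the first and to $-|\ell_1|$ on the second lies in the kernel, by (\ref{null}).

\section{Smooth hypersurfaces}

Let a smooth minimal hypersurface be close to $V$ as a varifold. Its sheets might conceivably pass one another near an intersection while being only weakly joined, and this would create small eigenvalues. We will see that embeddedness rules this out.

\begin{thm}
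Let $M_j\subset\Sp^{n+1}$ be closed embedded minimal hypersurfaces which converge as varifolds to a union $V$, each member being taken with multiplicity one.

{\rm (i)} For every $i$ we have $\liminf_j\lambda_i(M_j)\geq\lambda_i(V)$.

\noindent Suppose moreover that $V=\Sigma_0\cup S_1\cup\cdots\cup S_k$, where $k\geq1$, $\lambda_1(\Sigma_0)=n$ and $S_1,\ldots,S_k$ are great spheres.

{\rm (ii)} If $V$ is not a pencil, there is $\delta>0$ such that for all large $j$
$$\lambda_1(M_j)=\cdots=\lambda_{n+2}(M_j)=n,\qquad\lambda_{n+3}(M_j)\geq n+\delta.$$

{\rm (iii)} If $V$ is a pencil, then $\lambda_1(M_j)\to n$.
\end{thm}

\begin{proof}
Let $Z$ be the set of points which lie on at least two members of $V$. It is a compact real analytic set of dimension at most $n-1$. Stratifying it \cite{BM}, we find a closed subset $Z'$ with $\cH^{n-2}(Z')<\infty$ and with the following property. Near each point of $Z\setminus Z'$, the set $Z$ is an analytic $(n-1)$-dimensional submanifold contained in all the members through that point, and these members are pairwise transverse. Here we have used that two members tangent along such a submanifold would coincide, by uniqueness for the Cauchy problem.

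By the monotonicity formula and Allard's theorem \cite{A}, $M_j\to V$ in the Hausdorff distance, and near each point of $V\setminus Z$ the convergence is smooth, with a single sheet.

Let $\phi_j$ be an eigenfunction on $M_j$ of unit $L^2$ norm, whose eigenvalue $\mu_j$ is bounded independently of $j$. The heat kernel of a minimal submanifold of the sphere is dominated by that of $\Sp^n$ \cite{CLY}, and so $|\phi_j|\leq C$. After passing to a subsequence, $\phi_j$ converges smoothly on $V\setminus Z$ to a bounded function $\phi$ with finite Dirichlet integral. The main task is to show that $\phi\in H(V)$.

Being embedded, $M_j$ divides $\Sp^{n+1}$ into two domains. Let $u_j$ be the function on $\Sp^{n+1}$ which equals $\phi_j$ on $M_j$ and is harmonic in both domains. Then $|u_j|\leq C$. By the interior and boundary estimates, $|\nabla u_j|$ is bounded uniformly in $j$ on each compact subset of $\Sp^{n+1}\setminus Z$. We claim that
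\begin{equation}\label{energy}
G_j:=\int_{\Sp^{n+1}}|\nabla u_j|^2\leq C.
\end{equation}

We need a weighted form of the identity of Choi-Wang \cite{CW}; Reilly formulas with a weight appear in \cite{QX}. Drop the index $j$ for the moment. For every smooth function $f$ on $\Sp^{n+1}$,
\begin{equation}\label{reilly}
\int f|\nabla^2u|^2=\int\Big(|\nabla u|^2\Delta f-\nabla^2f(\nabla u,\nabla u)\Big)+(2\mu-n)\int f|\nabla u|^2-\mu\int u^2\Delta f,
\end{equation}
all the integrals being taken over $\Sp^{n+1}\setminus M$. To see this, put $Y=\frac12\nabla|\nabla u|^2$, so that $\Div Y=|\nabla^2u|^2+n|\nabla u|^2$. Let $\eta$ be the outward normal of one of the two domains, and let $A=\nabla\eta$. Since $M$ is minimal, $\nabla^2u(\eta,\eta)=-\Delta_M\phi=\mu\phi$ and
$$\langle Y,\eta\rangle=\langle\nabla^M\phi,\nabla^Mu_\eta\rangle-A(\nabla^M\phi,\nabla^M\phi)+\mu\phi u_\eta.$$
The terms containing $A$ cancel when the two domains are added. Let $J$ be the sum of the two outward derivatives $u_\eta$. Integrating by parts on $M$, we get
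$$\int f\Div Y=\int_MJ\big(2\mu f\phi-\langle\nabla^Mf,\nabla^M\phi\rangle\big)-\int\langle Y,\nabla f\rangle.$$
On the other hand,
$$\Div\big(|\nabla u|^2\nabla f-\langle\nabla u,\nabla f\rangle\nabla u\big)=\langle Y,\nabla f\rangle+|\nabla u|^2\Delta f-\nabla^2f(\nabla u,\nabla u),$$
and the two outward normal components of the field on the left add up to $-J\langle\nabla^Mf,\nabla^M\phi\rangle$. Finally,
$$\int_MJf\phi=\int\langle\nabla u,\nabla(fu)\rangle=\int f|\nabla u|^2-\frac12\int u^2\Delta f.$$
These three identities give (\ref{reilly}).

Suppose that (\ref{energy}) fails. Then along a subsequence $G_j\to\infty$, and the measures $G_j^{-1}|\nabla u_j|^2dx$ converge to a probability measure $\sigma$ supported in $Z$. Fix $p\in\Sp^{n+1}$ and $0<r\leq1$, and put
$$t=1-\langle x,p\rangle=\tfrac12|x-p|^2,\qquad f=\int_t^2(s+r^2)^{-n/2}\,ds.$$
We have $\nabla^2t=(1-t)g$ and $|\nabla t|^2\leq2t$, where $g$ is the metric of the sphere. Hence for every unit tangent vector $e$
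$$\Delta f-\nabla^2f(e,e)\leq-\frac{nr^2}{(t+r^2)^{n/2+1}}+\frac{nt}{(t+r^2)^{n/2}}.$$
Both $f$ and the last term are nonnegative and at most $C(t+r^2)^{(1-n)/2}$. Divide (\ref{reilly}) by $G_j$, discard its left side and let $j\to\infty$. The term containing $u^2$ disappears, and we obtain
$$\sigma(B_r(p))\leq Cr^n\int\big(|x-p|+r\big)^{1-n}\,d\sigma(x),$$
with $C$ independent of $p$ and $r$. Consequently a bound $\sigma(B_r)\leq Cr^a$ for all balls, with $0\leq a<n-1$, improves to $\sigma(B_r)\leq C'r^{a+1}$. From $a=0$ we get the exponent $1$, hence also $\frac12$, and then successively $\frac32,\ldots,n-\frac12$. So $\sigma$ vanishes on every set of Hausdorff dimension at most $n-1$. This contradicts $\sigma(Z)=1$ and proves (\ref{energy}).

A subsequence of $u_j$ now converges weakly in $H^1(\Sp^{n+1})$, and locally uniformly off $Z$, to a function $u$ which equals $\phi$ on $V\setminus Z$. Near a point of $Z\setminus Z'$ the set $V$ consists of half-sheets meeting along $Z$. Two consecutive half-sheets bound a wedge, which we identify by a bi-Lipschitz map with $\{z_1,z_2>0\}\times I^{n-1}$, $I$ being an interval. On almost every two-dimensional slice, $u$ is in $H^1$ and its boundary values $\phi'(z_1)$, $\phi''(z_2)$ are in $H^1$ of an interval. Integration along circular arcs gives
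$$\int_0^\varepsilon\frac{|\phi'(\rho)-\phi''(\rho)|^2}{\rho}\,d\rho\leq\frac\pi2\int_{\rm slice}|\nabla u|^2<\infty,$$
so $\phi'(0)=\phi''(0)$. Thus the traces of $\phi$ from all the half-sheets agree almost everywhere on $Z\setminus Z'$. In particular $\phi$ is locally in $H^1$ on each member away from $Z'$. A closed set of finite $\cH^{n-2}$ measure has zero capacity in an $n$-manifold, and so it is removable. Therefore $\phi\in H(V)$.

For (i), we may pass to a subsequence along which $\lambda_i(M_j)$ tends to its lower limit $\Lambda$, and we may assume $\Lambda<\infty$. Apply the above to orthonormal eigenfunctions for $\lambda_0(M_j),\ldots,\lambda_i(M_j)$. They are uniformly bounded, and the volume of $M_j$ in a small neighborhood of $Z$ is small for large $j$. So their limits are orthonormal in $L^2(V)$. By lower semicontinuity every function $\phi$ in the span of these limits satisfies $\int_V|\nabla\phi|^2\leq\Lambda\int_V\phi^2$. Hence $\lambda_i(V)\leq\Lambda$.

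For (ii), note that $\lambda_{n+3}(M_j)\geq n+\delta$ for large $j$, by (i) and Theorem 1(iii). So $M_j$ has at most $n+3$ eigenvalues, counted with multiplicity, in $[0,n]$. For large $j$ it is not a great sphere. Hence the constants and the $n+2$ coordinate functions account for all of them.

For (iii), use (i), Theorem 1(ii) and the inequality $\lambda_1(M_j)\leq n$.
\end{proof}

\end{document}
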